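\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
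\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title{Springer filtrations of parking spaces and $q$-Kreweras numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-Kreweras numbers of a Weyl group are coefficients in an identity of graded characters, which expresses a parking space through the cohomology of Springer fibers. We lift this identity to modules over the skew group ring. Each coefficient is the Euler characteristic of a sequence of Ext groups, and we prove a sharp vanishing theorem for these groups. For a nilpotent element that is principal in a Levi subalgebra only one group survives, and it comes from a complete intersection. This explains the positivity found case by case by Reiner and Sommers. In type $A$ we deduce that every rational parking space is filtered by Garsia--Procesi rings, with the $q$-Kreweras numbers as multiplicities. In every type we resolve the parking space by modules filtered by Springer fiber cohomology, and for large parameters we determine the least possible length of such a resolution.
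\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our subject is an identity of Sommers \cite{Sommers} between two families of graded representations of a Weyl group: the \emph{parking spaces} of Catalan combinatorics, and the cohomology groups of \emph{Springer fibers}. Among its coefficients are the \emph{$q$-Kreweras numbers} of Reiner and Sommers \cite{RS}. Both families are also modules over a polynomial ring, and we ask whether the parking space is assembled from Springer fibers as a module. The answer is given by Theorems~\ref{vanishing-theorem}, \ref{ci-theorem}, \ref{resolution-theorem} and~\ref{filtration-theorem}, whose proofs occupy Sections~\ref{vanishing-section}, \ref{ci-section}, \ref{resolution-section} and~\ref{filtration-section}. The Springer theory that we need is reviewed in Section~\ref{review-section}.

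Let $G$ be a simple complex algebraic group of adjoint type, with Lie algebra $\mathfrak g$, root system $\Phi$ and Weyl group $W$. Let $V$ be the reflection representation of $W$, of dimension $r$, and let $S=\Sym(V^*)$, with $V^*$ in degree one. For a graded vector space $X$ we write $q^jX$ for $X$ with all degrees raised by $j$, and $X^*$ for the graded dual, so that $(X^*)_j=(X_{-j})^*$. The Hilbert series of $X$ is $\Hilb X$. When $W$ acts on $X$, its graded character is $\ch X$. As usual, $[n]=1+q+\cdots+q^{n-1}$.

\subsection{Parking spaces}

Fix a positive integer $m$ that is \emph{very good}: odd in types $B,C,D$, and prime to the Coxeter number in the other types. Then $S$ has a homogeneous system of parameters $\theta_1,\ldots,\theta_r$ of degree $m$ whose span is a $W$-submodule isomorphic to $V$. See \cite{Haiman1,Gordon,BEG,Sommers}, and \cite{SW} for a classification covering all irreducible complex reflection groups. Choose \emph{any} such system and put
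$$
P:=S/(\theta_1,\ldots,\theta_r),\qquad N:=r(m-1).
$$
This is the algebraic parking space \cite{ARR}. It has dimension $m^r$ and top degree $N$. Its ring of $W$-invariants has as Hilbert series the $q$-Catalan number
$$
\Cat(W,m;q)=\prod_{i=1}^r\frac{[m-1+d_i]}{[d_i]},
$$
where $d_1,\ldots,d_r$ are the degrees of $W$.

\subsection{The $q$-Kreweras numbers}

For a nilpotent $e\in\mathfrak g$, let $\cB_e$ be its Springer fiber and $A(e)$ the component group of its centralizer $Z_G(e)$. Put
$$
d(e):=\dim\cB_e,\qquad k(e):=\operatorname{rank} Z_G(e).
$$
We normalize the Springer action on $H^*(\cB_e)=H^*(\cB_e,\CC)$ so that $H^0$ is the trivial representation, and we place $H^{2j}$ in degree $j$. If $Y$ is a representation of $A(e)$ and $\phi$ an irreducible one, write $Y_\phi=\Hom_{A(e)}(\phi,Y)$. Set $Q_{e,\phi}:=H^*(\cB_e)_\phi$, and call $(e,\phi)$ a \emph{Springer pair} when $Q_{e,\phi}\neq0$. Sommers defines polynomials $f_{e,\phi}(m;q)$ by
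\begin{equation}\label{identity}
\ch P=\sum_{(e,\phi)}f_{e,\phi}(m;q)\,\ch Q_{e,\phi},
\end{equation}
where the sum runs over Springer pairs up to conjugacy. The $q$-Kreweras numbers are the $f_{e,1}$. They add up to $\Cat(W,m;q)$. In type $A_{n-1}$, with $m=n+1$ and $q=1$, they count noncrossing partitions by block sizes. Here are the terms of \eqref{identity} for $n=3$ and $m=4$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Jordan type of $e$ & noncrossing partitions & $f_{e,1}(4;q)$ & $\Hilb Q_{e,1}$\\ \hline\hline
$(3)$ & $123$ & $q^6$ & $1$\\ \hline
$(2,1)$ & $12|3,\ 13|2,\ 1|23$ & $q^2+q^3+q^4$ & $1+2q$\\ \hline
$(1,1,1)$ & $1|2|3$ & $1$ & $1+2q+2q^2+q^3$\\ \hline
\end{tabular}
\end{center}
\medskip

Reiner and Sommers computed all the $f_{e,\phi}$ and found a dichotomy \cite[Theorem 1.6]{RS}. If $e$ is a principal nilpotent element of some Levi subalgebra, then $f_{e,\phi}$ has nonnegative coefficients. Otherwise $f_{e,1}$ has a factor
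\begin{equation}\label{L-factor}
\prod_{j=1}^{L}(q^{m+1-2j}-1)\qquad\text{with } L\geq1 .
\end{equation}
Their proof goes through the classification of nilpotent orbits and uses a computer in the exceptional types. They ask for a uniform proof of positivity \cite[\S4.4]{RS}.

\subsection{Springer filtrations}

Let $\cA:=S\rtimes W$. The parking space is a graded $\cA$-module. So is each $Q_{e,\phi}$, on which $S$ acts by Chern classes. In type $A$ the $Q_{e,1}$ are the quotient rings of $S$ studied by De Concini and Procesi \cite{DP} and by Garsia and Procesi \cite{GP}.

\begin{definition}
A \emph{Springer filtration} of a finite-dimensional graded $\cA$-module is a chain of graded submodules whose successive quotients have the form $q^jQ_{e,\phi}$. A \emph{Springer resolution of length $\ell$} of a module $X$ is an exact sequence of finite-dimensional graded $\cA$-modules
$$
0\to X\to F^0\to\cdots\to F^\ell\to0
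$$
in which every $F^i$ has a Springer filtration.
\end{definition}

A Springer filtration of $P$ would realize $f_{e,\phi}$ as a graded multiplicity. The factor \eqref{L-factor} shows that one cannot always exist.

The homological framework for such questions is due to Kato \cite{Kato1,Kato2}. He showed that the homology and the equivariant homology of Springer fibers behave like the standard objects of a highest weight category. Kato and Loktev \cite{KL} obtained filtrations of a similar kind for integrable modules over affine Lie algebras. In another direction, Trinh \cite{Trinh} relates the character of $P$ to Springer theory through varieties attached to braids. We know of no earlier result on Springer filtrations or resolutions of $P$. What we add to Kato's framework is the observation that the Koszul complex of $\theta$ becomes very short when it is paired with a Springer fiber. The acyclicity lemma of Peskine and Szpiro \cite{PS} then applies.

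\subsection{Results}

\subsubsection{Kreweras modules and their vanishing}

Let $Z^\circ$ be the identity component of $Z_G(e)$, and put
$$
R_e:=H^*_{Z^\circ}(\mathrm{pt}),\qquad
M_e:=\Hom_{R_e}\bigl(H^*_{Z^\circ}(\cB_e),R_e\bigr),
$$
again with cohomological degrees halved. Thus $R_e$ is a polynomial ring in $k(e)$ variables, and $M_e$ is the equivariant homology of $\cB_e$. It carries commuting actions of $\cA$ and $R_e\rtimes A(e)$.

\begin{definition}
The \emph{Kreweras modules} of a Springer pair are
$$
\Kr^i(e,\phi):=q^{-2d(e)}\Ext^i_{\cA}(M_e,P)_\phi .
$$
The \emph{defect} of $e$ is
$$
\delta(e):=\max\bigl\{i:\Hom_W(\wedge^iV,H^*(\cB_e))\neq0\bigr\}-k(e).
$$
We write $\delta(\Phi)$ for the largest defect of a nilpotent element of $\mathfrak g$.
\end{definition}

\begin{theorem}\label{vanishing-theorem}
Let $e\in\mathfrak g$ be nilpotent.
\begin{enumerate}
\item[(i)] For each Springer pair $(e,\phi)$, the Kreweras modules are finite-dimensional and
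$$
f_{e,\phi}(m;q)=\sum_i(-1)^i\Hilb\Kr^i(e,\phi).
$$
\item[(ii)] One has $\Kr^i(e,\phi)=0$ for all $i>\delta(e)$.
\item[(iii)] For some Springer pair $(e,\phi)$, one has $\Kr^{\delta(e)}(e,\phi)\neq0$ for all sufficiently large very good $m$.
\item[(iv)] One has $\delta(e)\geq0$, with equality if and only if $e$ is principal in a Levi subalgebra.
\end{enumerate}
\end{theorem}

Apart from the short list of exceptional orbits called ill-behaved in \cite{RS}, the defect is the integer $L$ of \eqref{L-factor}; see Section~\ref{defect-values}. So $L$ is the highest cohomological degree in which the orbit contributes to the parking space.

\subsubsection{Complete intersections and positivity}

When the defect is zero, the one remaining Kreweras module has a concrete description.

\begin{theorem}\label{ci-theorem}
Let $e$ be principal in a Levi subalgebra, and put $k=k(e)$. Let $m_1,\ldots,m_k$ be the degrees in which $V$ occurs in $H^*(\cB_e)$. There are homogeneous $g_1,\ldots,g_k\in R_e$, with $g_j$ of degree $m-m_j$, which generate an $A(e)$-stable ideal of finite codimension and satisfy
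$$
\Kr^0(e,\phi)\cong q^{N-2d(e)}\Bigl(\bigl(R_e/(g_1,\ldots,g_k)\bigr)_\phi\Bigr)^* .
$$
Unless this ideal is all of $R_e$, the $g_j$ form a regular sequence. Moreover $f_{e,\phi}(m;q)=\Hilb\Kr^0(e,\phi)$, so $f_{e,\phi}$ has nonnegative coefficients.
\end{theorem}

\subsubsection{Resolutions in all types}

\begin{theorem}\label{resolution-theorem}
The parking space $P$ has a Springer resolution of length $\delta(\Phi)$. For all sufficiently large very good $m$ it has no shorter one. The values of $\delta(\Phi)$ are as follows.
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
\Phi & A_n & B_n,\ D_n & C_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\delta(\Phi) & 0 & \max\{j:2j(j+1)\leq n\} & \max\{j:j(2j+1)\leq n\} & 1 & 2 & 2 & 3 & 4\\ \hline
\end{array}
$$
\end{theorem}

\subsubsection{Filtrations}

List the nilpotent orbits as $\cO_1,\ldots,\cO_s$ in such a way that each union $\cO_1\cup\cdots\cup\cO_j$ is closed, and choose $e_j\in\cO_j$. Let $P_j$ be the ideal of $P$ generated by the isotypic components of the representations that the Springer correspondence attaches to $\cO_1,\ldots,\cO_j$. Let $P^j$ be the annihilator of $P_j$ in $P$.

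\begin{theorem}\label{filtration-theorem}
Let $m>1$. The parking space has a Springer filtration if and only if $\Phi$ has type $A_n$, $B_2$ or $B_3$. In these types the chain of ideals
$$
P=P^0\supseteq P^1\supseteq\cdots\supseteq P^s=0
$$
refines to one: the quotient $P^{j-1}/P^j$ is filtered by shifts of the modules $Q_{e_j,\phi}$, and $Q_{e_j,\phi}$ has graded multiplicity $f_{e_j,\phi}(m;q)$.
\end{theorem}

Thus, for $\gcd(m,n)=1$, the parking space of $\mathfrak S_n$ is glued from $\frac1{m+n}\binom{m+n}{n}$ Garsia--Procesi rings. This is a graded module version of the decomposition of the rational parking functions into orbits.

The proofs of Theorems~\ref{vanishing-theorem} and~\ref{ci-theorem}, and of the first two assertions of Theorem~\ref{resolution-theorem}, treat all types at once. They rest on general theorems of Springer theory, some of which were established using the classification. The formulas of \cite{RS} are used only to evaluate $\delta(\Phi)$ and for the ``only if'' in Theorem~\ref{filtration-theorem}. Two questions from \cite{RS} are not settled here. We do not treat its cyclic sieving conjecture. For orbits of positive defect, we also give no uniform proof that $f_{e,1}$ becomes positive after division by \eqref{L-factor}.

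%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reviewing the Springer theory of $S\rtimes W$}\label{review-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The algebra $\cA$ has an anti-automorphism $\dagger$ that fixes $S$ and inverts the elements of $W$. We use it to identify left and right modules, and to make duals of modules into modules. With this convention,
$$
\Tor_i^{\cA}(M,X)=\Tor_i^S(M,X)^W .
$$
All representations of $W$ are self-dual. The same holds for $A(e)$, which is a product of symmetric groups because $G$ is adjoint.

\subsection{Results from the literature}

Let $\pi:T^*\cB\to\cN$ be the Springer resolution of the nilpotent cone, where $\cB$ is the flag variety. Let $\cS=\pi_*\CC$, an object of the equivariant derived category $D^b_G(\cN)$. We use the following facts.

\begin{enumerate}
\item[(S1)] The odd cohomology of $\cB_e$ vanishes \cite{DLP}. For a Springer pair, the component of $Q_{e,\phi}$ of degree $d(e)$ is an irreducible representation $\chi_{e,\phi}$, and each irreducible representation of $W$ arises exactly once in this way. Every other constituent of $Q_{e,\phi}$ is attached to a strictly larger orbit in the closure order \cite{BM}, \cite[\S24]{LuCS}. In particular, the characters $\ch Q_{e,\phi}$ are linearly independent over $\ZZ[q,q^{-1}]$.

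\item[(S2)] Restriction $H^*(\cB)\to H^*(\cB_e)$ is $W$-equivariant. If $e$ lies in a Levi subalgebra $\mathfrak l$ with Weyl group $W_{\mathfrak l}$, then
$$
H^*(\cB_e)\cong\Ind_{W_{\mathfrak l}}^W H^*(\cB^{\mathfrak l}_e)
$$
as ungraded representations, where $\cB^{\mathfrak l}_e$ is the Springer fiber for $\mathfrak l$ \cite{LuInd}.

\item[(S3)] The Springer action and the equivariant Chern classes give an isomorphism from $\cA$ onto $\Hom_G^\bullet(\cS,\cS)$ that doubles degrees. Under it, $S^W$ acts as $H_G^*(\mathrm{pt})$, and the Verdier self-duality of $\cS[\dim\cN]$ induces $\dagger$ \cite{LuCusp,CG,Kato1}.

\item[(S4)] For Springer pairs $(e,\phi)$ and $(e',\phi')$, one has
$$
\Ext^i_{\cA}\bigl((M_e)_\phi,Q_{e',\phi'}\bigr)=0\qquad\text{for } i>0.
$$
Equivalently, $\Tor_i^{\cA}(M_e,Q_{e',\phi'}^*)_\phi=0$ for $i>0$. Also, $Q_{e,\phi}^*$ is generated over $\cA$ by its lowest component $\chi_{e,\phi}$. These are theorems of Kato \cite{Kato1,Kato2}, who writes $\widetilde K$ and $K$ for shifts of $(M_e)_\phi$ and $Q_{e,\phi}^*$.
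\end{enumerate}

By (S1), $H^*_{Z^\circ}(\cB_e)$ is free over $R_e$. Hence $M_e$ is free over $R_e$ of finite rank, and
\begin{equation}\label{fiber}
M_e/R_e^+M_e\cong H^*(\cB_e)^*,
\end{equation}
where $R_e^+$ is the ideal of elements of positive degree. Restriction to a maximal torus of $Z^\circ$ shows that $R_e$ is finite over $H^*_G(\mathrm{pt})=S^W$. So $M_e$ is finitely generated over $S$. It follows that, for a finite-dimensional module $X$, the groups $\Tor^{\cA}_i(M_e,X)$ are finite-dimensional and vanish for $i>r$.

\subsection{A chain of ideals}

The next proposition is the familiar filtration of the homology of the Steinberg variety by nilpotent orbits; compare \cite{LuCusp,CG,Kato2}. We include the proof to fix the grading and the bimodule structure.

\begin{proposition}\label{ideals}
There are graded two-sided ideals $0=I_0\subseteq I_1\subseteq\cdots\subseteq I_s=\cA$ such that, with $e=e_j$,
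$$
I_j/I_{j-1}\cong q^{2d(e)}\bigl(M_e\otimes_{R_e}M_e\bigr)^{A(e)}
$$
as graded $\cA$-bimodules.
\end{proposition}

\begin{proof}
Let $U_j=\cO_{j+1}\cup\cdots\cup\cO_s$, an open subset of $\cN$, and let $\cA_j=\Hom_G^\bullet(\cS|_{U_j},\cS|_{U_j})$. Then $\cA_0=\cA$ by (S3), and $\cA_s=0$. The orbit $\cO_j$ is closed in $U_{j-1}$. Writing $\iota$ for its inclusion, we have a long exact sequence of $\cA$-bimodules
\begin{equation}\label{les}
\cdots\to\Hom_G^\bullet(\iota^*\cS,\iota^!\cS)\to\cA_{j-1}\to\cA_j\to\cdots .
\end{equation}

Identify $D^b_G(\cO_j)$ with $D^b_{Z_G(e)}(\mathrm{pt})$. Then $\iota^*\cS$ becomes $F=R\Gamma(\cB_e,\CC)$. The orbit has complex codimension $2d(e)$ in $\cN$, so Verdier duality identifies $\iota^!\cS$ with $F^\vee[-4d(e)]$. By (S3), $\cA$ acts on $F^\vee$ through $\dagger$.

Both $F$ and $R_e$ have cohomology in even degrees only. Hence, in $D^b_{Z^\circ}(\mathrm{pt})$, the object $F$ is a direct sum of even shifts of the constant object. Morphisms between such objects are the same as $R_e$-linear maps between their equivariant cohomologies. To pass from $Z^\circ$ to $Z_G(e)$ one takes $A(e)$-invariants. So the first term of \eqref{les} lies in even degrees, and after halving degrees it equals
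$$
\Hom_{R_e}\bigl(H^*_{Z^\circ}(\cB_e),\,q^{2d(e)}M_e\bigr)^{A(e)}
=q^{2d(e)}\bigl(M_e\otimes_{R_e}M_e\bigr)^{A(e)} .
$$
By descending induction on $j$, each $\cA_j$ lies in even degrees, and \eqref{les} breaks into short exact sequences. Take $I_j$ to be the kernel of $\cA\to\cA_j$.
\end{proof}

\subsection{Decomposing a module along the chain}

By a \emph{dual Springer filtration} we mean a finite filtration with quotients of the form $q^jQ_{e,\phi}^*$. For a finitely generated graded $R_e\rtimes A(e)$-module $T$, define an $\cA$-module
$$
\Sigma_e(T):=q^{2d(e)}\bigl(M_e\otimes_{R_e}T\bigr)^{A(e)} .
$$
Since $M_e$ is free over $R_e$, the functor $\Sigma_e$ is exact. If $T=\phi$ is irreducible and placed in degree zero, then \eqref{fiber} gives $\Sigma_e(T)=q^{2d(e)}Q^*_{e,\phi}$. A finite-dimensional $T$ has a filtration whose quotients are shifts of such modules. Therefore $\Sigma_e(T)$ has a dual Springer filtration, in which
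\begin{equation}\label{sigma-mult}
Q_{e,\phi}^*\text{ has graded multiplicity } q^{2d(e)}\Hilb T_\phi .
\end{equation}

\begin{proposition}\label{criterion}
Let $X$ be a finite-dimensional graded $\cA$-module.
\begin{enumerate}
\item[(a)] One has
$$
\ch X=\sum_{(e,\phi)}q^{2d(e)}\Bigl(\sum_i(-1)^i\Hilb\Tor_i^{\cA}(M_e,X)_\phi\Bigr)\ch Q_{e,\phi}^* .
$$
\item[(b)] Suppose that $\Tor_i^{\cA}(M_e,X)_\phi=0$ for all $i>0$ and all Springer pairs. Then
$$
I_jX/I_{j-1}X\cong\Sigma_{e_j}(M_{e_j}\otimes_{\cA}X)
$$
for every $j$. In particular, $X$ has a dual Springer filtration.
\end{enumerate}
\end{proposition}

\begin{proof}
Tensor the isomorphism of Proposition~\ref{ideals} with a free resolution of $X$. Since $\Sigma_{e_j}$ is exact, we obtain
\begin{equation}\label{tor-layer}
\Tor_i^{\cA}(I_j/I_{j-1},X)\cong\Sigma_{e_j}\bigl(\Tor_i^{\cA}(M_{e_j},X)\bigr).
\end{equation}
These modules are finite-dimensional, and they vanish for $i>r$. Now consider the long exact sequences for $\Tor^{\cA}(-,X)$ attached to
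$$
0\to I_j/I_{j-1}\to\cA/I_{j-1}\to\cA/I_j\to0 .
$$
Adding their Euler characteristics and using \eqref{sigma-mult} gives (a).

Under the hypothesis of (b), the modules \eqref{tor-layer} vanish for $i>0$, by \eqref{sigma-mult}. Descending induction on $j$ shows that $\Tor_1^{\cA}(\cA/I_j,X)=0$. Hence the sequence
$$
0\to(I_j/I_{j-1})\otimes_{\cA}X\to X/I_{j-1}X\to X/I_jX\to0
$$
is exact, and (b) follows from \eqref{tor-layer} with $i=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing the Kreweras modules and the proof of Theorem~\ref{vanishing-theorem}}\label{vanishing-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $e$. In this section and the next we abbreviate
$$
R=R_e,\qquad k=k(e),\qquad d=d(e),\qquad a=k+\delta(e),\qquad T_i=\Tor_i^{\cA}(M_e,P).
$$
Thus $\wedge^aV$ is the highest exterior power of $V$ that occurs in $H^*(\cB_e)$.

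\subsection{Duality}

The ring $P$ is a graded complete intersection. Its socle lies in degree $N$ and is spanned by the Jacobian determinant of $\theta$. This determinant is $W$-invariant, because the $\theta_i$ transform like linear coordinates. Multiplication followed by projection to the socle is a perfect pairing, and it gives an isomorphism of graded $\cA$-modules
\begin{equation}\label{self-dual}
P\cong q^NP^* .
\end{equation}
Hence $\Ext^i_{\cA}(M_e,P)\cong q^NT_i^*$. As $\phi$ is self-dual, this says
\begin{equation}\label{ext-tor}
\Kr^i(e,\phi)\cong q^{N-2d}\bigl((T_i)_\phi\bigr)^* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{vanishing-theorem}(i)]
The spaces \eqref{ext-tor} are finite-dimensional. Apply Proposition~\ref{criterion}(a) to $P$, replace $q$ by $q^{-1}$, and multiply by $q^N$. By \eqref{self-dual} and \eqref{ext-tor}, the result is
$$
\ch P=\sum_{(e,\phi)}\Bigl(\sum_i(-1)^i\Hilb\Kr^i(e,\phi)\Bigr)\ch Q_{e,\phi}.
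$$
Compare this with \eqref{identity}, using the linear independence in (S1).
\end{proof}

\subsection{A short complex}

The Koszul complex of $\theta$ has terms $q^{im}S\otimes\wedge^iV$, where $\wedge^iV$ is placed in degree zero. It is a projective resolution of $P$ over $\cA$. So $T_i=H_i(C)$ for a complex $C$ of graded $R\rtimes A(e)$-modules with
\begin{equation}\label{complex}
C_i=q^{im}D_i,\qquad D_i:=(M_e\otimes\wedge^iV)^W .
\end{equation}
The modules $D_i$ do not depend on $m$ or $\theta$. Each is a direct summand of a free graded $R$-module, and so is free. Choosing an $A(e)$-stable space of generators and using \eqref{fiber}, we get
\begin{equation}\label{generators}
D_i\cong R\otimes\overline D_i,\qquad
\overline D_i:=\bigl(H^*(\cB_e)^*\otimes\wedge^iV\bigr)^W .
\end{equation}
The space $\overline D_i$ lies in degrees at most zero, and it vanishes for $i>a$.

Thus $C$ is a free complex of length $a$, with finite-dimensional homology, over a polynomial ring in $k$ variables. We use the acyclicity lemma \cite{PS} in the following equivariant form. Let $\Omega=H^k_{R^+}(R)$ be the top local cohomology module of $R$, so that $\Omega=\CC$ if $k=0$. It lies in degrees at most zero. Its space of $A(e)$-invariants is the top local cohomology of the $k$-dimensional ring $R^{A(e)}$, and hence is nonzero; see \cite[\S\S3.5--3.6]{BH}.

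\begin{lemma}\label{acyclicity}
There are isomorphisms $H_i(C)\cong H_{i+k}(C\otimes_R\Omega)$ of graded $A(e)$-modules.
\end{lemma}

\begin{proof}
Choose a homogeneous system of parameters $y_1,\ldots,y_k$ for $R^{A(e)}$, and let $\check C^\bullet$ be the \v Cech complex of $R$ on these elements. It is a complex of flat graded $R$-modules with an action of $A(e)$. We have $\check C^0=R$, and the only cohomology of $\check C^\bullet$ is $\Omega$, in position $k$.

Consider the double complex $C\otimes_R\check C^\bullet$. Each $y_j$ acts nilpotently on the homology of $C$, which is finite-dimensional. So $C\otimes_R\check C^p$ is exact for $p>0$, and the total complex has the same homology as $C$. On the other hand, each $C_i$ is free. Taking \v Cech cohomology first therefore shows that the total complex has the homology of $C\otimes_R\Omega$, moved down by $k$ places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing-theorem}(ii) and (iii)]
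If $i>\delta(e)$, then $i+k>a$, so $C_{i+k}=0$. Lemma~\ref{acyclicity} gives $T_i=0$, and (ii) follows from \eqref{ext-tor}.

For (iii), choose an irreducible constituent $\phi$ of the nonzero $A(e)$-module $\overline D_a$. Then $(e,\phi)$ is a Springer pair. Since $\Omega^{A(e)}\neq0$, the module $D_a\otimes_R\Omega\cong\overline D_a\otimes\Omega$ contains a copy of $\phi$. Say this copy lies in degree $-b$; the integer $b$ does not depend on $m$.

In $C_a\otimes_R\Omega$ the same copy lies in degree $am-b$, whereas $C_{a-1}\otimes_R\Omega$ lies in degrees at most $(a-1)m$. So for $m>b$ it consists of cycles. There are no nonzero boundaries, because $C_{a+1}=0$. Hence $(T_{a-k})_\phi\neq0$ by Lemma~\ref{acyclicity}.
\end{proof}

\subsection{Orbits of defect zero}

\begin{proof}[Proof of Theorem~\ref{vanishing-theorem}(iv)]
Let $\mathfrak l$ be the centralizer in $\mathfrak g$ of a maximal torus of $Z_G(e)$. It is a minimal Levi subalgebra containing $e$, and its center has dimension $k$. All such minimal Levi subalgebras are conjugate under $Z_G(e)$. A principal nilpotent element lies in no proper Levi subalgebra, so $e$ is principal in some Levi subalgebra if and only if it is principal in $\mathfrak l$.

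As a representation of $W_{\mathfrak l}$ we have $V=\CC^k\oplus V_{\mathfrak l}$, where $V_{\mathfrak l}$ is the reflection representation of $W_{\mathfrak l}$ without fixed vectors. By (S2) and Frobenius reciprocity,
\begin{equation}\label{reciprocity}
\dim\Hom_W\bigl(\wedge^iV,H^*(\cB_e)\bigr)
=\sum_j\binom{k}{i-j}\dim\Hom_{W_{\mathfrak l}}\bigl(\wedge^jV_{\mathfrak l},H^*(\cB_e^{\mathfrak l})\bigr).
\end{equation}
Therefore $\delta(e)$ is the largest $j$ for which the last Hom space is nonzero. It is nonzero for $j=0$, so $\delta(e)\geq0$.

If $e$ is principal in $\mathfrak l$, then $\cB_e^{\mathfrak l}$ is a point. The representation $\wedge^jV_{\mathfrak l}$ has no invariants for $j>0$, so $\delta(e)=0$.

If $e$ is not principal in $\mathfrak l$, then $\cB_e^{\mathfrak l}$ is a projective variety of positive dimension. An ample class on the flag variety of $\mathfrak l$ restricts to a nonzero class on it. By (S2), restriction gives a nonzero equivariant map $V_{\mathfrak l}\to H^2(\cB_e^{\mathfrak l})$, and so $\delta(e)\geq1$.
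\end{proof}

\begin{example}
Let $e$ be subregular in $G_2$, and let $m>1$. Here $k=0$ and $d=1$. The only exterior powers of $V$ in $H^*(\cB_e)$ are the trivial representation in degree $0$ and one copy of $V$ in degree $1$. So $C$ consists of two lines, in degrees $0$ and $m-1$, and its differential is zero. By \eqref{ext-tor},
$$
\Hilb\Kr^0(e,1)=q^{2m-4},\qquad \Hilb\Kr^1(e,1)=q^{m-3}.
$$
The difference is the value $(q^{m-1}-1)q^{m-3}$ found in \cite[\S3.6]{RS}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{ci-theorem}}\label{ci-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that $e$ is principal in a Levi subalgebra. By Theorem~\ref{vanishing-theorem}, only $\Kr^0(e,\phi)$ can be nonzero, and its Hilbert series is $f_{e,\phi}(m;q)$. It remains to identify $T_0$.

Formula \eqref{reciprocity} shows that $C_i$ has rank $\binom ki$. In particular $\overline D_0=H^0(\cB_e)^*$, so $C_0=R$ as a graded $R\rtimes A(e)$-module. By \eqref{complex} and \eqref{generators}, the module $C_1$ is free on $k$ generators, of degrees $m-m_1,\ldots,m-m_k$. Let $g_1,\ldots,g_k$ be their images in $C_0$. Then
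$$
T_0=R/(g_1,\ldots,g_k).
$$
The ideal is $A(e)$-stable, and it has finite codimension because $T_0$ is finite-dimensional. If it is proper, then its $k$ generators are a system of parameters in a polynomial ring of dimension $k$, and hence a regular sequence. An application of \eqref{ext-tor} finishes the proof. \qed

\begin{example}
In type $A_{n-1}$, let $e$ have Jordan type $\lambda$, with $\ell$ parts of which $\mu_j$ are equal to $j$. The ring $R$ is $\bigotimes_jH^*_{GL_{\mu_j}}(\mathrm{pt})$ modulo one linear form, and $(m_1,\ldots,m_k)=(1,\ldots,\ell-1)$ by \cite{LS}. For $m\geq\ell$ we get
$$
\Hilb T_0=\frac{[m-1][m-2]\cdots[m-\ell+1]}{\prod_j[\mu_j]!},
$$
where $[\mu]!=[1][2]\cdots[\mu]$. Up to a power of $q$, this is the $q$-Kreweras number of \cite[Theorem 1.5]{RS}.
\end{example}

\begin{example}
Let $e$ have type $\widetilde A_1$ in $F_4$. Then $R$ has generators of degrees $2,3,4$, and $A(e)=\ZZ/2\ZZ$ changes the sign of the cubic one. The $g_j$ have the even degrees $m-1$, $m-5$ and $m-7$. So the two isotypic parts of $T_0$ have Hilbert series
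$$
\frac{[m-1][m-5][m-7]}{[2][4][6]}\qquad\text{and}\qquad q^3\,\frac{[m-1][m-5][m-7]}{[2][4][6]} .
$$
With $d=13$, formula \eqref{ext-tor} returns the two entries for this orbit in \cite[\S3.6]{RS}.
\end{example}

\begin{remark}
A nonzero $T_0$ is a Gorenstein ring, and $A(e)$ acts on its socle by a linear character $\epsilon$. Hence the coefficient sequences of $\Hilb(T_0)_\phi$ and $\Hilb(T_0)_{\phi\otimes\epsilon}$ are reverses of one another. When $\epsilon$ is trivial, every $f_{e,\phi}$ is palindromic. The failure of symmetry in type $D_4$ noted in \cite[Remark 4.1]{RS} is therefore caused by a nontrivial $\epsilon$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{resolution-theorem}}\label{resolution-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{self-dual}, giving a Springer resolution of $P$ of length $\ell$ is equivalent to giving an exact sequence
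\begin{equation}\label{dual-resolution}
0\to F_\ell\to\cdots\to F_0\to P\to0
\end{equation}
in which each $F_i$ is finite-dimensional and has a dual Springer filtration. We work with this form.

\subsection{Finite-dimensional covers}

\begin{lemma}\label{covers}
Every finite-dimensional graded $\cA$-module is a quotient of a finite-dimensional module with a dual Springer filtration.
\end{lemma}

\begin{proof}
Call a graded module $Y$ \emph{layered} if it has a finite filtration whose quotients have the form $\Sigma_e(T)$, with $T$ finitely generated. By Proposition~\ref{ideals}, every free graded $\cA$-module of finite rank is layered. A finite-dimensional module is a quotient of such a free module, and the quotient map kills everything of large degree. So it suffices to prove the following claim.

\smallskip
\noindent\emph{For every layered $Y$ and every integer $b$, there is a graded submodule $Y'\subseteq Y_{\geq b}$ such that $Y/Y'$ is finite-dimensional and has a dual Springer filtration.}
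\smallskip

We use induction on the number of layers, the case $Y=0$ being trivial. Let $B=\Sigma_e(T)$ be the bottom layer. The degrees of $M_e$ are bounded below, so for large $c$ the submodule $B'=\Sigma_e(T_{\geq c})$ lies in $B_{\geq b}$. The quotient $B/B'=\Sigma_e(T/T_{\geq c})$ is finite-dimensional and has a dual Springer filtration.

Choose $b'\geq b$ larger than every degree occurring in $B/B'$. The induction hypothesis, applied to $Y/B$ and $b'$, gives a submodule $Y''\subseteq(Y/B)_{\geq b'}$. By the choice of $b'$, the map
$$
(Y/B')_{\geq b'}\longrightarrow(Y/B)_{\geq b'}
$$
is an isomorphism of $\cA$-modules. Let $Y'/B'$ be the submodule that corresponds to $Y''$. Then $Y'\subseteq Y_{\geq b}$, and there is an exact sequence
$$
0\to B/B'\to Y/Y'\to(Y/B)/Y''\to0 .
$$
Both outer terms are finite-dimensional and have dual Springer filtrations. This proves the claim.
\end{proof}

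\subsection{Existence and minimality}

By (S4), a module $F$ with a dual Springer filtration satisfies
\begin{equation}\label{acyclic-modules}
\Tor_i^{\cA}(M_e,F)_\phi=0\qquad\text{for all $i>0$ and all Springer pairs.}
\end{equation}
Put $\ell=\delta(\Phi)$. Applying Lemma~\ref{covers} a total of $\ell$ times gives an exact sequence \eqref{dual-resolution} of finite-dimensional modules in which $F_0,\ldots,F_{\ell-1}$ have dual Springer filtrations. (If $\ell=0$, take $F_0=P$.) By \eqref{acyclic-modules} and dimension shifting,
$$
\Tor_i^{\cA}(M_e,F_\ell)_\phi\cong\Tor_{i+\ell}^{\cA}(M_e,P)_\phi\qquad\text{for }i>0 .
$$
The right side vanishes by Theorem~\ref{vanishing-theorem}(ii) and \eqref{ext-tor}. So $F_\ell$ has a dual Springer filtration as well, by Proposition~\ref{criterion}(b).

Conversely, suppose that a resolution \eqref{dual-resolution} of some length $\ell$ exists. Then \eqref{acyclic-modules} forces $\Tor_i^{\cA}(M_e,P)_\phi=0$ for all $i>\ell$ and all Springer pairs. For large $m$, Theorem~\ref{vanishing-theorem}(iii), applied to an orbit of largest defect, shows that $\ell\geq\delta(\Phi)$.

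\subsection{Values of the defect}\label{defect-values}

The defect can be read off from the formulas for $f_{e,\phi}$. Let $u_{i,\phi}(q)$ be the rational function $\Hilb(D_i)_\phi$, which does not depend on $m$. By \eqref{ext-tor} and \eqref{complex},
$$
f_{e,\phi}(m;q)=q^{-r-2d(e)}\sum_i(-1)^i\,(q^m)^{r-i}\,u_{i,\phi}(q^{-1}).
$$
This expresses $f_{e,\phi}$ as a polynomial in $q^m$ with coefficients in $\QQ(q)$. Such an expression is unique, since it holds for infinitely many $m$. Let $c$ be the least exponent of $q^m$ that appears for any Springer pair $(e,\phi)$. The last nonzero $D_i$ has $i=k(e)+\delta(e)$, and by \eqref{generators} it contains some $\phi$ for which $(e,\phi)$ is a Springer pair. Therefore
\begin{equation}\label{defect-formula}
\delta(e)=r-c-k(e).
\end{equation}
For an orbit that is not ill-behaved, this $c$ is the integer of the same name in \cite[Theorem 1.6]{RS}. Part (ii) of that theorem then says that $\delta(e)=L$. We go through the types using the values of $L$ in \cite[\S4]{RS}.

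\medskip
\noindent{\sf Type $A_n$.} Every orbit is principal in a Levi subalgebra, so $\delta(\Phi)=0$.

\medskip
\noindent{\sf Type $B_n$.} Defect $j$ means that exactly $2j+1$ part sizes of the Jordan type have odd multiplicity. These sizes are odd, so
$$
2n+1\geq1+3+\cdots+(4j+1)=(2j+1)^2 ,
$$
that is, $n\geq2j(j+1)$. Every such $n$ is attained, by enlarging the largest part.

\medskip
\noindent{\sf Type $C_n$.} Defect $j$ means that $2j$ or $2j+1$ part sizes have odd multiplicity. These sizes are even. So defect $j$ occurs exactly when $2n\geq2+4+\cdots+4j$, that is, when $n\geq j(2j+1)$.

\medskip
\noindent{\sf Type $D_n$.} Defect $j$ occurs in two ways. Either $2j+2$ odd sizes, including $1$, have odd multiplicity, or $2j$ odd sizes, not including $1$, have odd multiplicity. The first requires $2n\geq(2j+2)^2$. The second requires only $2n\geq3+5+\cdots+(4j+1)=4j(j+1)$. So defect $j\geq1$ occurs exactly when $n\geq2j(j+1)$.

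\medskip
\noindent{\sf Exceptional types.} Orbits that are not ill-behaved have defect $0$ or $1$, and the subregular orbit has defect $1$. For the ill-behaved orbits, \eqref{defect-formula} and the tables in \cite[\S3.6]{RS} give the following.
$$
\begin{array}{|c|l|}\hline
\delta(e)&\text{orbits}\\ \hline\hline
2&F_4(a_3),\ E_6(a_3),\ E_6(a_3)+A_1,\ E_7(a_3),\ E_8(a_4),\ E_8(a_3)\\ \hline
3&E_7(a_5),\ E_8(a_6),\ E_8(b_5)\\ \hline
4&E_8(a_7)\\ \hline
\end{array}
$$
These values give the table in Theorem~\ref{resolution-theorem}, whose proof is now complete. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{filtration-theorem}}\label{filtration-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Types $A_n$, $B_2$ and $B_3$}

Here $\delta(\Phi)=0$. By Theorem~\ref{vanishing-theorem}(ii), Proposition~\ref{criterion}(b) applies to $P$. With $e=e_j$, it gives
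\begin{equation}\label{layers}
I_jP/I_{j-1}P\cong\Sigma_e\bigl(R_e/(g_1,\ldots,g_k)\bigr).
\end{equation}

We check that $I_jP=P_j$. The quotient $P/I_jP$ is filtered by shifts of the $Q^*_{e_i,\phi}$ with $i>j$. By (S1) and the choice of ordering, none of these contains a representation attached to $\cO_1,\ldots,\cO_j$. Hence $P_j\subseteq I_jP$. In the other direction, $I_jP$ is filtered by shifts of the $Q^*_{e_i,\phi}$ with $i\leq j$. By (S4), each of these is generated by a representation attached to one of $\cO_1,\ldots,\cO_j$. Isotypic components lift along surjections of $W$-modules, so $I_jP$ is generated by components of these types. Hence $I_jP\subseteq P_j$.

Under the pairing that defines \eqref{self-dual}, the orthogonal complement of an ideal is its annihilator. Therefore
$$
P^{j-1}/P^j\cong q^N(P_j/P_{j-1})^* .
$$
By \eqref{layers} and \eqref{sigma-mult}, this module is filtered by shifts of the $Q_{e,\phi}$. By Theorem~\ref{ci-theorem}, the graded multiplicity of $Q_{e,\phi}$ is $\Hilb\Kr^0(e,\phi)=f_{e,\phi}(m;q)$.

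\subsection{The other types}

If $P$ has a Springer filtration, then every $f_{e,\phi}(m;q)$ has nonnegative coefficients, by the linear independence in (S1). Choose $e$ as follows:
\begin{itemize}
\item of Jordan type $(2n-3,3,1)$ in type $B_n$, for $n\geq4$;
\item of Jordan type $(2n-2,2)$ in type $C_n$, for $n\geq3$;
\item of Jordan type $(2n-3,3)$ in type $D_n$, for $n\geq4$;
\item subregular in the exceptional types.
\end{itemize}
In each case, $f_{e,1}(m;q)$ is a power of $q$ times $q^{m-1}-1$, by \cite[Theorem 1.5 and \S3.6]{RS}. For $m>1$ this has a negative coefficient, so there is no Springer filtration. This finishes the proof of Theorem~\ref{filtration-theorem}. \qed

\begin{remark}
In type $A$ the groups $A(e)$ are trivial and $M_e^W=R_e$. Taking $W$-invariants in \eqref{layers} shows that the ring $P^W$ has a chain of ideals whose successive quotients are the shifted complete intersections $q^{2d(e)}R_e/(g_1,\ldots,g_k)$. Up to reversing the grading, this lifts the formula $\Cat(W,m;q)=\sum_ef_{e,1}(m;q)$.
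\end{remark}

\begin{remark}
The positivity does not extend to the bigraded analogue of $P$, the ring of diagonal coinvariants of $\mathfrak S_n$. Twist that ring by the sign character and write its Frobenius series as $\sum_\lambda c_\lambda(q,t)Q'_\lambda(t)$. Here $Q'_\lambda(t)=\sum_\mu K_{\mu\lambda}(t)s_\mu$ is the Frobenius series of the homology of a Springer fiber, graded from its top class.

At $t=0$ we recover the ordinary coinvariant algebra, so $c_\lambda(1,0)$ is the number of standard tableaux of shape $\lambda$. At $q=t=1$, Haiman's theorem \cite{Haiman2} shows that $c_\lambda(1,1)$ is the number of noncrossing partitions with block sizes $\lambda$. For $\lambda=(3,3)$ these numbers are $5$ and $3$. Hence $c_{(3,3)}(q,t)$ has a negative coefficient.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARR} D.~Armstrong, V.~Reiner and B.~Rhoades, \emph{Parking spaces}, Adv. Math. \textbf{269} (2015).

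\bibitem{BEG} Y.~Berest, P.~Etingof and V.~Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003).

\bibitem{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983).

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. \textbf{64} (1981).

\bibitem{GP} A.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992).

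\bibitem{Gordon} I.~Gordon, \emph{On the quotient ring by diagonal invariants}, Invent. Math. \textbf{153} (2003).

\bibitem{Haiman1} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994).

\bibitem{Haiman2} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002).

\bibitem{Kato1} S.~Kato, \emph{A homological study of Green polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem{Kato2} S.~Kato, \emph{An algebraic study of extension algebras}, Amer. J. Math. \textbf{139} (2017); arXiv:1207.4640.

\bibitem{KL} S.~Kato and S.~Loktev, \emph{A Weyl module stratification of integrable representations}, Comm. Math. Phys. \textbf{368} (2019).

\bibitem{LS} G.~I.~Lehrer and T.~Shoji, \emph{On flag varieties, hyperplane complements and Springer representations of Weyl groups}, J. Austral. Math. Soc. Ser. A \textbf{49} (1990).

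\bibitem{LuCS} G.~Lusztig, \emph{Character sheaves V}, Adv. Math. \textbf{61} (1986).

\bibitem{LuCusp} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras I}, Publ. Math. IH\'ES \textbf{67} (1988); \emph{II}, CMS Conf. Proc. \textbf{16} (1995).

\bibitem{LuInd} G.~Lusztig, \emph{An induction theorem for Springer's representations}, Adv. Stud. Pure Math. \textbf{40} (2004).

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem{RS} V.~Reiner and E.~Sommers, \emph{Weyl group $q$-Kreweras numbers and cyclic sieving}, Ann. Comb. \textbf{22} (2018). Numbering follows the May 2016 preprint, arXiv:1605.09172.

\bibitem{Sommers} E.~Sommers, \emph{Exterior powers of the reflection representation in Springer theory}, Transform. Groups \textbf{16} (2011).

\bibitem{SW} J.~Stack and N.~Williams, \emph{Posh parking spaces}, arXiv:2610.07280.

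\bibitem{Trinh} M.-T.~Trinh, \emph{From the Hecke category to the unipotent locus}, arXiv:2106.07444.

\end{thebibliography}

\end{document}
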